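\documentclass[reprint,amsmath,amssymb,aps,nofootinbib]{revtex4-2}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\begin{document}

\title{The double strangeness partner of the $P_c(4440)$ for arbitrary channel couplings and its signal in the $\Xi_b\to\Xi\,J/\psi\,\phi$ decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the doubly strange pentaquark with hidden charm ($P_{css}$) generated by the $\bar D_s^*\Xi_c'$ and $\bar D^*\Omega_c$ channels. Unitary models give it a mass that moves by tens of MeV with the cut-off and a width between 10 and 80~MeV. We show that its complex pole can be bounded without a model of the couplings. The bound holds for every real, SU(3) symmetric, s-wave contact kernel that produces the $P_c(4440)$ and is not attractive in the decuplet, with the decay channels summed to all orders. For the central LHCb parameters and natural subtraction constants, there is exactly one $P_{css}$ pole within 6~MeV of $(4674.5-10.5\,i)$~MeV, so its width lies between 9 and 33~MeV. We also bound its branching fractions. If the $P_c(4440)$ decays to $J/\psi\,p$ in at most 2.3\% of the cases, its partner decays to $J/\psi\,\Xi$ in less than 11\%. The rescattering amplitude that carries its signal in the $\Xi_b\to\Xi\,J/\psi\,\phi$ decay is then at least ten times smaller than previously estimated.
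\end{abstract}

\maketitle

\section{Introduction}

Many of the hadrons found in recent years lie just below a two-hadron threshold and are naturally described as molecules. Among the baryons, the clearest examples are the narrow $P_c(4312)$, $P_c(4440)$ and $P_c(4457)$ seen by LHCb \cite{LHCb19} near the $\bar D\Sigma_c$ and $\bar D^*\Sigma_c$ thresholds, where coupled-channel models had anticipated such states \cite{Wu}. Strange pentaquarks have been reported since \cite{LHCbs}, and decays with a $J/\psi\,\Xi$ pair in the final state are now being measured \cite{LHCbXi}. This makes the $S=-2$ sector the next one to explore.

Molecules in this sector were obtained from one-boson exchange in Ref.~\cite{Wang}. Mars\'e-Valera, Magas and Ramos \cite{MMR1,MMR2} found that the transition between $\bar D_s^{(*)}\Xi_c'$ and $\bar D^{(*)}\Omega_c$ binds two $P_{css}$ states, at 4493 and 4633~MeV. The heavier one is 80~MeV wide and decays almost entirely to $J/\psi\,\Xi$. In Ref.~\cite{MMR2} they concluded that it should be visible in $\Xi_b\to\Xi\,J/\psi\,\phi$ if its mass is between 4580 and 4680~MeV. With different baryon vertices, Roca, Song and Oset \cite{Roca} obtained a width of 10--12~MeV and a mass of 4617--4675~MeV, depending on the cut-off. Later works have used an off-shell formalism with more channels \cite{Clymton} or an improved unitarization \cite{Garcia}, and have examined other reactions \cite{Oset,Roca2} and correlation functions \cite{Lai}. In each case the width follows from a particular choice of couplings.

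A second approach starts from the measured $P_c$ masses and uses flavour symmetry. Peng {\it et al.} \cite{Peng} identified the $\bar D_s^{(*)}\Xi_c'$--$\bar D^{(*)}\Omega_c$ states as octet partners of the $P_c$, and placed that of the $P_c(4440)$ at 4670~MeV in a contact theory without decay channels. Related studies of the mass spectrum are given in Refs.~\cite{Yan,Chen}. The decay channels are harder to include, because they bring many unknown couplings, which also shift the mass.

This paper has two aims. The first is to show that these couplings need not be known: the complex $P_c(4440)$ pole forces a $P_{css}$ pole into a small disc, whatever their values. The second is to bound the $J/\psi\,\Xi$ branching fraction in the same way, and hence the signal proposed in Ref.~\cite{MMR2}. Our tool is the Schwarz--Pick contraction of the hyperbolic metric \cite{Pick}, which is familiar in the theory of passive networks \cite{Helton}. To our knowledge it has not been used to relate the poles of flavour partners. All numbers below are evaluations of closed formulas from the entries of Table~\ref{tab:ch}.

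\section{Meson-baryon interactions in the $S=0$ and $S=-2$ sectors}

\subsection{Interaction kernel}

We work in the isospin limit with the s-wave channels of Table~\ref{tab:ch}, and treat their hadrons as stable. The list covers both possible spins of the $P_c(4440)$, $J^P=1/2^-$ and $3/2^-$. Higher closed channels are absorbed in the kernel $V$, and the scattering amplitude is
\begin{equation}
T=(V^{-1}-G)^{-1}.
\end{equation}
We use non-relativistic normalization. The kernel is any invertible matrix that is real, symmetric, constant over the resonance region and SU(3) invariant. Heavy-quark spin symmetry is not assumed.

An anticharmed meson and a sextet baryon couple to $\mathbf 8\oplus\mathbf{10}$. For $S=0$ these are the $I=1/2$ and $I=3/2$ states. For $S=-2$, $I=1/2$ they are
\begin{align}
|8\rangle&=\sqrt{\tfrac13}\,|\bar D_s^*\Xi_c'\rangle-\sqrt{\tfrac23}\,|\bar D^*\Omega_c\rangle,\nonumber\\
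|10\rangle&=\sqrt{\tfrac23}\,|\bar D_s^*\Xi_c'\rangle+\sqrt{\tfrac13}\,|\bar D^*\Omega_c\rangle,
\label{eq:basis}
\end{align}
and similarly for the partners of $\bar D\Sigma_c$ and $\bar D\Sigma_c^*$. The remaining channels are pure octets. The $S=-2$ kernel is therefore the direct sum of the two $S=0$ kernels, and the sectors differ only through $G$.

The vector-exchange coefficients of Ref.~\cite{MMR2} are an example. The states in Eq.~(\ref{eq:basis}) diagonalize them, with eigenvalues $\kappa_{cc}+1$ and $\kappa_{cc}-2$, where $\kappa_{cc}=1/9$. The octet is attractive and the decuplet repulsive.

\begin{table*}[t]
\begin{ruledtabular}
\begin{tabular}{lccc|lccccc}
$S=0$ & $E_a$ & $\mu_a$ & $k_a(E_c)$ & $S=-2$ & $E_a'$ & $\mu_a'$ & $k_a'(E_0)$ & $\Delta_a$ & $d_a\le$\\ \hline
$\eta_cN$ & 3923.0 & 714.2 & $859.6-8.6i$ & $\eta_c\Xi$ & 4302.4 & 914.4 & $825.0-11.6i$ & 6.7 & 0.29\\
$J/\psi N$ & 4035.8 & 720.5 & $763.5-9.7i$ & $J/\psi\,\Xi$ & 4415.2 & 924.7 & $692.6-14.0i$ & 8.1 & 0.28\\
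$\bar D\Lambda_c$ & 4153.7 & 1027.8 & $767.7-13.8i$ & $\bar D_s\Xi_c$ & 4437.5 & 1095.3 & $720.7-16.0i$ & 9.2 & 0.07\\
$\bar D^*\Lambda_c$ & 4295.1 & 1069.3 & $557.6-19.8i$ & $\bar D_s^*\Xi_c$ & 4581.3 & 1138.4 & $461.4-25.9i$ & 15.1 & 0.19\\
$\bar D\Sigma_c$ & 4320.7 & 1060.3 & $504.1-21.7i$ & $\bar D_s\Xi_c'$ & 4546.9 & 1116.3 & $534.2-21.9i$ & 12.7 & 0.16\\
 & & & & $\bar D\Omega_c$ & 4562.4 & 1103.0 & $497.8-23.3i$ & 13.5 & 0.09\\
$\bar D\Sigma_c^*$ & 4385.3 & 1072.2 & $344.9-32.0i$ & $\bar D_s\Xi_c^*$ & 4614.0 & 1128.7 & $370.9-32.0i$ & 18.7 & 0.22\\
 & & & & $\bar D\Omega_c^*$ & 4633.1 & 1114.7 & $306.2-38.2i$ & 22.6 & 0.21\\ \hline
Closed & $E_i$ & $\mu_i$ & $\kappa_i(E_c)$ & & $E_i$ & $\mu_i$ & $\kappa_i(E_0)$ & & \\
$\bar D^*\Sigma_c$ & 4462.1 & 1104.4 & $225.2+50.5i$ & $\bar D_s^*\Xi_c'$ & 4690.7 & 1161.1 & $203.0+60.0i$ & & \\
 & & & & $\bar D^*\Omega_c$ & 4703.8 & 1150.9 & $263.7+45.8i$ & &
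\end{tabular}
\end{ruledtabular}
\caption{Thresholds, reduced masses and momenta in MeV, from isospin-averaged masses \cite{PDG}, at $E_c=4440.3-10.3i$ and $E_0=4674.5-10.5i$. The last two columns are obtained in Appendix~\ref{app:num}.}
\label{tab:ch}
\end{table*}

\subsection{Loop function}

We label the closed channels $\bar D^*\Sigma_c$, $\bar D_s^*\Xi_c'$ and $\bar D^*\Omega_c$ by $i=0,1,2$, and the open ones by $a$. A prime marks open-channel quantities of the $S=-2$ sector. For the numerical results we use the subtracted loop $G=-\mu(\lambda+ik)/2\pi$ \cite{KSW} and define
\begin{align}
z_a&=-\frac{2\pi}{\mu_0}G_a=\frac{\mu_a}{\mu_0}(\lambda_a+ik_a),\nonumber\\
w_i&=\frac{2\pi}{\mu_0}G_i=r_i(\kappa_i-\lambda),\qquad r_i=\frac{\mu_i}{\mu_0}.
\label{eq:loops}
\end{align}
Here $k_a=\sqrt{2\mu_a(E-E_a)}$, and $\kappa_i$ is $\sqrt{2\mu_i}$ times the square root of the threshold energy minus $E$. Both have positive real part, which selects the Riemann sheet adjacent to the physical region. On this sheet $\im z_a>0$.

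Each multiplet has its own subtraction constant, common to the two sectors, in the range
\begin{equation}
550\le\lambda\le750~{\rm MeV},\qquad 0\le\lambda_a\le600~{\rm MeV}.
\label{eq:range}
\end{equation}
Matching the logarithmic derivative of a sharp cut-off loop at $\kappa=225$~MeV gives $\lambda\simeq600$ and $720$~MeV for the cut-offs $\Lambda=600$ and $800$~MeV of Refs.~\cite{Roca,MMR2}. The range of $\lambda_a$ includes the K-matrix choice, $\lambda_a=0$, and the threshold values $2\Lambda/\pi$.

In the basis of Eq.~(\ref{eq:basis}) the closed $S=-2$ loops form the matrix
\begin{gather}
w=\begin{pmatrix}w_8&m\\ m&w_{10}\end{pmatrix},\qquad m=\tfrac{\sqrt2}{3}(w_1-w_2),\nonumber\\
w_8=\tfrac13(w_1+2w_2),\qquad w_{10}=\tfrac13(2w_1+w_2).
\end{gather}

\subsection{Dynamically generated resonances}

Let $A=(2\pi/\mu_0)V^{-1}$, divided into closed ($c$) and open ($o$) blocks. The matrix $A_{oo}+z'$ is invertible because its imaginary part is positive definite. Eliminating the open channels, the closed block of $T$ is proportional to $[F(z')-w]^{-1}$, with
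\begin{equation}
F(z')=A_{cc}-A_{co}(A_{oo}+z')^{-1}A_{oc}.
\end{equation}
This $2\times2$ matrix is the inverse of the effective potential and contains all the unknown couplings. We write $F'=F(z'(E))$. As long as $F'_{10,10}\ne w_{10}$, the $P_{css}$ poles are the zeros of
\begin{equation}
f(E)=F'_{8,8}-w_8-\frac{(F'_{8,10}-m)^2}{F'_{10,10}-w_{10}}.
\label{eq:f}
\end{equation}

The same function $F$ describes the $S=0$ sector. Let $z$ be the $S=0$ loops at the $P_c(4440)$ pole $E_c$, with a common value for the two members of each split pair. Then $F(z)={\rm diag}(F_8,F_{10})$, and the existence of that pole means
\begin{equation}
F_8=w_0(E_c)=\kappa_0(E_c)-\lambda.
\label{eq:input}
\end{equation}
We take $E_c=(4440.3-10.3i)$~MeV from the central Breit-Wigner parameters of Ref.~\cite{LHCb19}. For the decuplet we assume only that the effective $I=3/2$ $\bar D^*\Sigma_c$ potential at $E_c$ is not attractive,
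\begin{equation}
\re F_{10}\ge0,
\label{eq:dec}
\end{equation}
as in the models of Refs.~\cite{MMR2,Roca,Chen}.

\section{The $P_{css}$ resonance}

\subsection{General bound}

We measure the difference between the loops of the two sectors by their hyperbolic distance $d_a$,
\begin{equation}
2\sinh\frac{d_a}{2}=\frac{|z_a'-z_a|}{\sqrt{\im z_a\,\im z_a'}}.
\label{eq:dist}
\end{equation}
If the real parts coincide, $e^{d_a}$ is simply the ratio of the larger phase space to the smaller. Let $d\ge d_a$ for all open channels. For $j=8,10$ we put $Y_j=\im F_j$ and define the disc $\mathcal D_j$ with centre and radius
\begin{equation}
\hat F_j=\re F_j+iY_j\cosh d,\qquad Y_j\sinh d.
\end{equation}

Suppose that $w_{10}$ is at a distance of at least $L>0$ from $\mathcal D_{10}$. We prove in Appendix~\ref{app:pole} that then $F'_{10,10}\ne w_{10}$ and, for every kernel,
\begin{equation}
\boxed{\;\big|f(E)+w_8(E)-\hat F_8\big|\le Y_8\sinh d+\frac{|m|^2}{L}\;}
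\label{eq:main}
\end{equation}
The quantities $\hat F_8$ and $Y_8$ are fixed by Eq.~(\ref{eq:input}), so no octet coupling is left in the bound.

Equation~(\ref{eq:main}) both locates poles and proves that they exist. At any pole, $|w_8-\hat F_8|$ is at most the right-hand side. Conversely, suppose that Eq.~(\ref{eq:main}) holds on a closed disc of the energy plane where the loops are analytic, and that $|w_8-\hat F_8|$ exceeds the right-hand side on its boundary. By Rouch\'e's theorem, the disc contains as many poles as solutions of $w_8(E)=\hat F_8$.

The term $Y_8\sinh d$ is optimal when the largest distance belongs to a pure octet channel $a$. Indeed, if only that channel is coupled, $F_8=\alpha-\beta^2/(\gamma+z_a)$ with real $\alpha,\beta,\gamma$. This map is an isometry of the upper half plane. Equation~(\ref{eq:input}) fixes two parameters, and as the third varies, $F'_{8,8}$ runs around the boundary of $\mathcal D_8$ with $d=d_a$.

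\subsection{Mass and width}

We apply this to the disc $|E-E_0|\le6$~MeV around $E_0=(4674.5-10.5i)$~MeV. In Appendix~\ref{app:num} we show that, throughout this disc and for all subtraction constants in Eq.~(\ref{eq:range}), one can take $d=0.3$, and that
\begin{gather}
Y_8\sinh d<15.4~{\rm MeV},\qquad |m|^2/L<5.9~{\rm MeV},\nonumber\\
|w_8(E_0)-\hat F_8|<4.8~{\rm MeV},\nonumber\\
|w_8(E)-w_8(E_0)|\ge4.5\,|E-E_0|.
\label{eq:numbers}
\end{gather}
Together with Eq.~(\ref{eq:main}), this gives on the boundary
\begin{align}
|f(E)+w_8(E)-w_8(E_0)|&<26.1~{\rm MeV}\nonumber\\
&<|w_8(E)-w_8(E_0)|.
\end{align}
The function $w_8(E)-w_8(E_0)$ has one simple zero in the disc, and hence so does $f$. This is our main result.

{\it Every kernel that has the $P_c(4440)$ pole and satisfies Eq.~(\ref{eq:dec}) has exactly one $I=1/2$, $S=-2$ pole with the same $J^P$ in the disc}
\begin{equation}
\big|M-i\Gamma/2-(4674.5-10.5\,i)~{\rm MeV}\big|<6~{\rm MeV}.
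\label{eq:result}
\end{equation}

Table~\ref{tab:comp} compares it with earlier predictions. The mass window is 12~MeV wide, whereas that of Ref.~\cite{MMR2} is 100~MeV wide. It contains the value of Ref.~\cite{Peng}, and so shows that the channels omitted there cannot spoil that estimate, however strongly they are coupled. The width is bounded on both sides and is well below 80~MeV.

\begin{table}[h]
\begin{ruledtabular}
\begin{tabular}{lcccc}
 & $M$ (MeV) & $\Gamma$ (MeV) & $|g_{J/\psi\Xi}|$ & $\mathcal B'_{J/\psi\Xi}$\\ \hline
Ref.~\cite{MMR2} & 4633 & 80 & 1.66 & $\simeq1$\\
Ref.~\cite{Roca} & 4617--4675 & 10--12 & 0.41--0.66 & 1\\
Ref.~\cite{Peng} & 4670 & -- & -- & --\\
This work & 4668.5--4680.5 & 9--33 & $<0.34$ & $<0.11$
\end{tabular}
\end{ruledtabular}
\caption{Properties of the $\bar D_s^*\Xi_c'$--$\bar D^*\Omega_c$ state. The last row holds for a symmetric kernel and the central $P_c(4440)$ parameters. Its last two entries use the GlueX limit (Sec.~\ref{sec:decay}).}
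\label{tab:comp}
\end{table}

\subsection{Symmetry breaking and other states}

Equation~(\ref{eq:result}) includes the SU(3) breaking due to the hadron masses. It does not include the experimental errors or any breaking in the kernel. The errors on the $P_c(4440)$ are about 5~MeV for the mass and 50\% for the width \cite{LHCb19}. They pass to the centre of the disc almost unchanged, since $|dw_0/dE|\simeq4.8$ and $|dw_8/dE|\simeq4.9$.

The general bound does accommodate a broken kernel. Its proof needs only that $w$ be symmetric and that the loops $z,z'$ have positive imaginary parts. A real breaking term in $A_{cc}$ can thus be absorbed in $w$. Rescaled couplings or shifted subtraction constants of the open channels can be absorbed in $z'$, which changes $d$. Other regularizations are covered in the same way.

To first order, a 10\% change in the octet strength moves the mass by 7--11~MeV. The width remains tied to the mass, because at the pole Eq.~(\ref{eq:main}) gives
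\begin{equation}
e^{-d}Y_8-\frac{|m|^2}{L}\le\frac{\Gamma}{6}\left[\frac{r_1\mu_1}{\re\kappa_1}+\frac{2r_2\mu_2}{\re\kappa_2}\right]\le e^{d}Y_8+\frac{|m|^2}{L},
\end{equation}
where the central expression is $\im w_8$ and is unaffected by real shifts of $w$.

The method does not fix the lighter state of Ref.~\cite{MMR2}, which is the partner of the $P_c(4312)$. That resonance lies above the $\bar D^*\Lambda_c$ threshold, while its partner is expected below the $\bar D_s^*\Xi_c$ one, so $d$ is not small. The partner of the $P_c(4457)$ is too close to the $\bar D_s^*\Xi_c'$ threshold for the estimates of Appendix~\ref{app:num}. We make no claim about either state.

\section{The $\Xi_b\to\Xi\,J/\psi\,\phi$ decay}
\label{sec:decay}

\subsection{Branching fractions}

Near a pole $E_p$ one has $T_{ab}\simeq g_ag_b/(E-E_p)$. We define the branching fractions as the phase space times the squared coupling, normalized to unity,
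\begin{equation}
\mathcal B_a=\frac{\im z_a\,|g_a|^2}{\sum_b\im z_b\,|g_b|^2},
\label{eq:Bdef}
\end{equation}
and likewise $\mathcal B'_a$ for the $P_{css}$. We prove in Appendix~\ref{app:br} that, for any pure octet channel,
\begin{equation}
\boxed{\;\sqrt{\mathcal B_a'}\le e^{d/2}\sqrt{\mathcal B_a}+\sinh\frac d2\;}
\label{eq:br}
\end{equation}
with $d$ evaluated at the two poles. This inequality does not use Eq.~(\ref{eq:dec}), and it survives any symmetry breaking in $A_{cc}$.

GlueX has reported $\mathcal B_{J/\psi p}<2.3\%$ for the $P_c(4440)$ at 90\% confidence level, assuming vector meson dominance and $J^P=3/2^-$ \cite{GlueX}. With this input and $d=0.3$,
\begin{equation}
\mathcal B'_{J/\psi\Xi}<0.107.
\end{equation}
Since that limit is model dependent, we note that an input of 10\% would still give $\mathcal B'_{J/\psi\Xi}<0.27$. Keeping the GlueX value and doubling $d$ gives $0.26$. A state decaying only to $J/\psi\,\Xi$ would require $e^d>3.7$, far beyond the usual size of SU(3) breaking.

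\subsection{Final state interaction}

In Ref.~\cite{MMR2} the $J/\psi\,\phi$ pair comes from an $X(4140)$ or $X(4160)$, and the pentaquark appears when the $J/\psi$ rescatters on the $\Xi$. The signal amplitude is a loop integral, independent of the pentaquark, times the elastic amplitude, which is approximated there by
\begin{equation}
T_{J/\psi\Xi,J/\psi\Xi}=\frac{g_{J/\psi\Xi}^2}{M_{J/\psi\Xi}-M+i\Gamma/2}.
\end{equation}
In this approximation and in the normalization of that work,
\begin{equation}
\mathcal B'_{J/\psi\Xi}\,\Gamma=|g_{J/\psi\Xi}|^2\,\frac{M_\Xi\,q}{2\pi M},
\end{equation}
where $q$ is the $J/\psi$ momentum. The last factor exceeds 31.5~MeV for the masses in Eq.~(\ref{eq:result}). Hence $|g_{J/\psi\Xi}|<0.34$, and the height of the peak satisfies
\begin{equation}
2|g_{J/\psi\Xi}|^2/\Gamma<6.8\times10^{-3}~{\rm MeV}^{-1}.
\end{equation}
The nominal parameters of Ref.~\cite{MMR2} give $6.9\times10^{-2}~{\rm MeV}^{-1}$. The factor that controls the interference with the background is thus smaller by at least ten, and its square by at least a hundred.

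This suppression is specific to production through $J/\psi\,\Xi$. If the weak decay instead feeds the state $|8\rangle$ of Eq.~(\ref{eq:basis}) with unit strength, the yield summed over the open channels is $\im f/|f|^2$ (Appendix~\ref{app:br}). At a real energy where $\re f=0$, Eq.~(\ref{eq:main}) shows that it is at least $(e^dY_8+|m|^2/L)^{-1}$, with the constants taken at that energy. The corresponding height for the $P_c(4440)$ is approximately $1/Y_8$. For equal sources, the total $P_{css}$ peak is therefore not much lower than that of its observed partner.

\section{Conclusions}

We have shown that the complex pole of a measured resonance bounds that of its flavour partner, uniformly in the couplings to and among the decay channels. These channels enter only through a hyperbolic distance between loop functions, which is known from the hadron masses and the subtraction constants.

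Applied to the $P_c(4440)$, this proves the existence of a $P_{css}$ pole at $4674.5\pm6$~MeV, with a width between 9 and 33~MeV, for the whole class of SU(3) symmetric s-wave contact kernels with a non-attractive decuplet. The remaining uncertainties come from the measured $P_c(4440)$ parameters, from symmetry breaking in the kernel, and from what lies outside this class, such as d-waves and the widths of the constituents.

Given the GlueX limit, at least 89\% of the decays go to channels other than $J/\psi\,\Xi$. A search in $\Xi_b\to\Xi\,J/\psi\,\phi$ should concentrate near 4675~MeV and should not count on a large rescattering signal. Production through open charm pairs, and final states such as $\bar D_s^*\Xi_c$, are not subject to this suppression.

\appendix

\section{Bound on the pole equation}
\label{app:pole}

We write $C=\cosh d$, $s=\sinh d$, $y=\im z$, $y'=\im z'$, $F=F(z)$, and
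\begin{equation}
U=(A_{oo}+z)^{-1}A_{oc},\qquad U'=(A_{oo}+z')^{-1}A_{oc}.
\end{equation}
Since $A$ is real and symmetric, the resolvent identity gives
\begin{align}
B&\equiv F'-F=U^T(z'-z)U',\nonumber\\
Y&\equiv\im F=U^\dagger yU=U^Ty\,U^*,\nonumber\\
Y'&\equiv\im F'=U'^\dagger y'U'.
\label{eq:res}
\end{align}

We first derive the matrix form of the Schwarz--Pick inequality. Suppose that $Y={\rm diag}(Y_8,Y_{10})$ is positive definite. Then $K=Y^{-1/2}U^Ty^{1/2}$ obeys $KK^\dagger=1$, and $Y^{-1/2}B=Ky^{-1/2}(z'-z)U'$. Equation~(\ref{eq:dist}) implies $|z_a'-z_a|^2/y_a\le2(C-1)y_a'$, so
\begin{equation}
B^\dagger Y^{-1}B\le2(C-1)Y'=2(C-1)\Big(Y+\frac{B-B^\dagger}{2i}\Big).
\end{equation}
Completing the square,
\begin{equation}
[B-i(C-1)Y]^\dagger\,Y^{-1}\,[B-i(C-1)Y]\le s^2Y.
\end{equation}
With $\hat F={\rm diag}(\hat F_8,\hat F_{10})$, this means that
\begin{equation}
F'=\hat F+s\,Y^{1/2}XY^{1/2},\quad X=X^T,\quad\|X\|\le1.
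\label{eq:ball}
\end{equation}
We always have $Y_8=\im\kappa_0>0$. If $Y_{10}=0$, the second column of $U$, and hence of $A_{oc}$, vanishes. Only $B_{8,8}$ is then nonzero, and the same argument applied to that element gives Eq.~(\ref{eq:ball}) again.

Two consequences are immediate. First, $F'_{10,10}\in\mathcal D_{10}$, so the denominator in Eq.~(\ref{eq:f}) does not vanish. Second, $\im X\ge-1$ gives
\begin{equation}
Y'\ge(C-s)Y=e^{-d}Y.
\label{eq:harnack}
\end{equation}

It remains to deal with the octet-decuplet mixing contained in $X$. We use a device known in robust control theory to replace $X$ by a diagonal matrix. Put
\begin{equation}
N=\hat F-w-{\rm diag}(f,0).
\end{equation}
By the definition of $f$, the matrix $N+sY^{1/2}XY^{1/2}$ is singular. We claim that it remains singular with some diagonal $\tilde X$, $\|\tilde X\|\le1$, in place of $X$.

If $N$ is singular, we take $\tilde X=0$. Otherwise $Q=sY^{1/2}N^{-1}Y^{1/2}$ is complex symmetric and $\det(1+XQ)=0$, so $\|Q\|\ge1$. By Takagi's factorization \cite{HJ} there is a unit vector $x$ with $Qx=\|Q\|x^*$. The choice
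\begin{equation}
\tilde X=-\|Q\|^{-1}{\rm diag}\big(e^{2i\arg x_8},e^{2i\arg x_{10}}\big)
\end{equation}
gives $\tilde XQx=-x$, which proves the claim.

The numbers $\tilde F_j=\hat F_j+sY_j\tilde X_{jj}$ lie in $\mathcal D_j$, and the vanishing of the determinant reads
\begin{equation}
f=\tilde F_8-w_8-\frac{m^2}{\tilde F_{10}-w_{10}}.
\end{equation}
Since $|\tilde F_8-\hat F_8|\le sY_8$ and $|\tilde F_{10}-w_{10}|\ge L$, Eq.~(\ref{eq:main}) follows.

\section{Bound on the branching fractions}
\label{app:br}

The couplings at a pole form a null vector of $T^{-1}$. For the $P_c(4440)$ its open components are, up to a common factor, $u=Ue_8$, where $e_8=(1,0)^T$. For the $P_{css}$ they are $u'=U'\xi$, where $(F'-w)\xi=0$. Equations~(\ref{eq:Bdef}) and (\ref{eq:res}) give
\begin{equation}
\mathcal B_a=\frac{y_a|u_a|^2}{Y_8},\qquad
\mathcal B'_a=\frac{y'_a|u'_a|^2}{n},\qquad n=\xi^\dagger Y'\xi,
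\end{equation}
and Eq.~(\ref{eq:harnack}) implies $n\ge e^{-d}Y_8|\xi_8|^2$.

From $(A_{oo}+z')u'=(A_{oo}+z)U\xi$ we get
\begin{equation}
u'=U\xi-(A_{oo}+z)^{-1}(z'-z)u'.
\label{eq:uprime}
\end{equation}
The matrix $H=y^{-1/2}(A_{oo}+\re z)y^{-1/2}$ is real and symmetric. Therefore $\mathcal S=(H-i)(H+i)^{-1}$ is unitary, and
\begin{equation}
y^{1/2}(A_{oo}+z)^{-1}y^{1/2}=\frac{1-\mathcal S}{2i}.
\end{equation}
Inserting this in Eq.~(\ref{eq:uprime}) and collecting the diagonal terms,
\begin{equation}
\frac{z'-z^*}{2i\,y^{1/2}}\,u'=y^{1/2}U\xi+\mathcal S\,\frac{z'-z}{2i\,y^{1/2}}\,u'.
\end{equation}

Consider the component along a pure octet channel $a$. Since $|z_a'-z_a^*|^2\ge4y_ay_a'$, the left-hand side has modulus at least $\sqrt{n\mathcal B_a'}$. The matrix $U$ does not mix octet and decuplet, so $(U\xi)_a=\xi_8u_a$. The first term on the right thus has modulus $|\xi_8|\sqrt{Y_8\mathcal B_a}\le e^{d/2}\sqrt{n\mathcal B_a}$. By Eq.~(\ref{eq:dist}) and the unitarity of $\mathcal S$, the last term has norm at most $\sqrt n\,\sinh(d/2)$. Dividing by $\sqrt n$ gives Eq.~(\ref{eq:br}).

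Finally, for a source $e_8$ at a real energy, put $\eta=(F'-w)^{-1}e_8$, so that $\eta_8=1/f$. The open-channel amplitudes are $-U'\eta$. As $w$ is real there, the summed yield is $\eta^\dagger Y'\eta=\im[\eta^\dagger(F'-w)\eta]=\im f/|f|^2$.

\section{Estimates in the disc}
\label{app:num}

All energies are in MeV, and $|E-E_0|\le R=6$.

{\it Open channels.} From $|\sqrt{1+x}-1|\le1-\sqrt{1-|x|}$, the momentum $k_a'(E)$ differs from $k_a'\equiv k_a'(E_0)$ by at most
\begin{equation}
\Delta_a=|k_a'|\Big(1-\sqrt{1-R/|E_0-E_a'|}\Big).
\end{equation}
Since $d_a\le2\sinh(d_a/2)$,
\begin{equation}
d_a\le\frac{|\mu_a'(\lambda_a+ik_a')-\mu_a(\lambda_a+ik_a)|+\mu_a'\Delta_a}{\sqrt{\mu_a\mu_a'\,\re k_a\,(\re k_a'-\Delta_a)}}.
\end{equation}
In every row of Table~\ref{tab:ch} the numerator increases with $\lambda_a\ge0$, so we evaluate it at $\lambda_a=600$. This gives the last column. The largest case is $\eta_c\Xi$, with $(187.8+6.1)/677.8<0.29$. We can thus take $d=0.3$, for which $C=1.0453$, $s=0.3045$ and $sY_8<15.4$.

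{\it Centre of the disc.} With $r_1=1.05134$ and $r_2=1.04210$,
\begin{align}
w_8(E_0)&=254.36+52.88i-1.04518\lambda,\nonumber\\
\hat F_8&=225.18+52.81i-\lambda.
\end{align}
The difference has modulus below 4.8 for $550\le\lambda\le750$.

{\it Variation of $w_8$.} Writing $\kappa_i^0=\kappa_i(E_0)$, we have exactly
\begin{equation}
w_8(E)-w_8(E_0)=-(E-E_0)\left[\frac{2r_1\mu_1/3}{\kappa_1+\kappa_1^0}+\frac{4r_2\mu_2/3}{\kappa_2+\kappa_2^0}\right].
\end{equation}
The distances from $E_0$ to the two thresholds are 19.31 and 31.13. Hence $|\kappa_1+\kappa_1^0|<455$, $|\kappa_2+\kappa_2^0|<561$ and $0<\arg\kappa_i<0.45$. The modulus of the bracket is therefore at least
\begin{equation}
\left(\frac{813.8}{455}+\frac{1599.1}{561}\right)\cos0.225>4.5.
\end{equation}

{\it Mixing.} For $i=1,2$, the identity $(\re\kappa_i)^2=\mu_i[\,|E_i-E|+\re(E_i-E)]$ gives $\re\kappa_1>165$ and $\re\kappa_2>236$. Moreover,
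\begin{equation}
|\kappa_2^2-\kappa_1^2|=|30154-20.4\,(E_1-E)|<3.0\times10^4,
\end{equation}
so $|\kappa_2-\kappa_1|<74.9$. We also have $|\lambda-\kappa_1|<\lambda$, because $|\kappa_1|^2<2\lambda\,\re\kappa_1$. Then
\begin{equation}
|w_2-w_1|=|r_2(\kappa_2-\kappa_1)+(r_1-r_2)(\lambda-\kappa_1)|<85,
\end{equation}
and $|m|^2<1606$.

{\it Distance to the decuplet disc.} The minimum of $\re\zeta+s\,\im\zeta$ over $\zeta\in\mathcal D_{10}$ is $\re F_{10}$, which is non-negative by Eq.~(\ref{eq:dec}). The distance from $w_{10}$ to $\mathcal D_{10}$ is thus at least $-(\re w_{10}+s\,\im w_{10})/C$. At the centre,
\begin{equation}
w_{10}(E_0)=233.9+58.0i-1.04826\lambda,
\end{equation}
and this lower bound exceeds 310.8 for $\lambda\ge550$. Across the disc, $|\kappa_i-\kappa_i^0|\le2\mu_iR/\re(\kappa_i+\kappa_i^0)$ is below 38 for $i=1$ and below 28 for $i=2$, so $w_{10}$ moves by less than 36.5. We can take $L=274$, which gives $|m|^2/L<5.9$ and completes Eq.~(\ref{eq:numbers}).

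\begin{thebibliography}{99}
\bibitem{LHCb19} R.~Aaij {\it et al.} (LHCb), Phys. Rev. Lett. {\bf 122}, 222001 (2019).
\bibitem{Wu} J.~J.~Wu, R.~Molina, E.~Oset and B.~S.~Zou, Phys. Rev. Lett. {\bf 105}, 232001 (2010).
\bibitem{LHCbs} R.~Aaij {\it et al.} (LHCb), Sci. Bull. {\bf 66}, 1278 (2021); Phys. Rev. Lett. {\bf 131}, 031901 (2023).
\bibitem{LHCbXi} R.~Aaij {\it et al.} (LHCb), arXiv:2501.12779.
\bibitem{Wang} F.~L.~Wang, R.~Chen and X.~Liu, Phys. Rev. D {\bf 103}, 034014 (2021).
\bibitem{MMR1} J.~A.~Mars\'e-Valera, V.~K.~Magas and A.~Ramos, Phys. Rev. Lett. {\bf 130}, 091903 (2023).
\bibitem{MMR2} J.~A.~Mars\'e-Valera, V.~K.~Magas and A.~Ramos, arXiv:2410.10682.
\bibitem{Roca} L.~Roca, J.~Song and E.~Oset, arXiv:2403.08732.
\bibitem{Clymton} S.~Clymton, H.-Ch.~Kim and T.~Mart, arXiv:2506.23587.
\bibitem{Garcia} E.~E.~Garcia-Gonzales, V.~K.~Magas and A.~Ramos, arXiv:2605.21205.
\bibitem{Oset} E.~Oset, L.~Roca and M.~Whitehead, arXiv:2406.16504.
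\bibitem{Roca2} L.~Roca {\it et al.}, arXiv:2509.19840.
\bibitem{Lai} Z.-T.~Lai {\it et al.}, arXiv:2606.16727.
\bibitem{Peng} F.-Z.~Peng, M.-Z.~Liu, Y.-W.~Pan, M.~S\'anchez S\'anchez and M.~Pavon Valderrama, arXiv:1907.05322 (July 2019 version).
\bibitem{Yan} M.-J.~Yan, F.-Z.~Peng, M.~S\'anchez S\'anchez and M.~Pavon Valderrama, arXiv:2108.05306.
\bibitem{Chen} K.~Chen and B.~Wang, arXiv:2607.00411.
\bibitem{Pick} G.~Pick, Math. Ann. {\bf 77}, 1 (1916); for the matrix half plane, C.~L.~Siegel, Am. J. Math. {\bf 65}, 1 (1943).
\bibitem{Helton} J.~W.~Helton, Bull. Am. Math. Soc. {\bf 7}, 1 (1982); A.~Nadarloo, M.~J.~Hajiahmadi and M.~Soleimani, arXiv:2611.06279.
\bibitem{PDG} S.~Navas {\it et al.} (Particle Data Group), Phys. Rev. D {\bf 110}, 030001 (2024).
\bibitem{KSW} D.~B.~Kaplan, M.~J.~Savage and M.~B.~Wise, Phys. Lett. B {\bf 424}, 390 (1998).
\bibitem{GlueX} A.~Ali {\it et al.} (GlueX), Phys. Rev. Lett. {\bf 123}, 072001 (2019).
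\bibitem{HJ} R.~A.~Horn and C.~R.~Johnson, {\it Matrix Analysis} (Cambridge University Press, 1985), Sec.~4.4.
\end{thebibliography}

\end{document}
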